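\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{qu}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newenvironment{restated}[1]{\begin{trivlist}\item[\hskip\labelsep{\bfseries #1.}]\itshape}{\end{trivlist}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Prof}{Prof}
\DeclareMathOperator{\SL}{SL}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sR}{{}^{*}\mathbb{R}}
\newcommand{\ab}{\textnormal{\textbf{ab}}}
\newcommand{\DPAB}[1]{\mathcal{DP}(#1,\ab)}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

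\title[Abelianisation constraints: the remaining ranks]{The Diophantine Problem with abelianisation constraints in free-by-cyclic groups with centre and in hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a free-by-cyclic group with non-trivial centre has decidable Diophantine Problem with abelianisation constraints if and only if its abelianisation has torsion-free rank at most two. In particular, the problem is decidable in every one-relator group with centre, including the even dihedral Artin groups.

We also show that in a torsion-free hyperbolic group the problem is decidable if and only if this rank is at most one. Both results come from describing the exponent sums of solutions to equations in certain virtually free groups by existential formulas in addition and divisibility.
\end{abstract}

\maketitle

\section{Introduction}

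The \emph{Diophantine Problem} in a group $G$ asks for an algorithm deciding whether a finite system of equations over $G$ has a solution. In the version with \emph{abelianisation constraints}, written $\DPAB{G}$, the images of the variables in $G^{\ab}$ must satisfy a second system of equations. We study this problem in free-by-cyclic groups, by which we always mean groups $F_n\rtimes\Z$ with $n$ finite, and in hyperbolic groups. In both classes the answer depends on the torsion-free rank $b_1(G)$ of $G^{\ab}$.

Ciobanu and Garreta \cite{CG} introduced the problem. They proved that in a hyperbolic group it is decidable when $b_1(G)=0$ and undecidable when $b_1(G)\geq2$, and they left the case $b_1(G)=1$ open. Ciobanu, Gray and Levine \cite{CGL} then considered free-by-cyclic groups with non-trivial centre. Their main theorem \cite[Theorem 1.2]{CGL} gives decidability, with EDT0L solution sets, when $b_1(G)=1$. They also prove undecidability when $b_1(G)\geq3$ \cite[Theorem 1.6]{CGL}, and leave the case $b_1(G)=2$ open. Our main result settles it.

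\begin{theorem}\label{thm:main}
Let $G$ be a free-by-cyclic group with non-trivial centre. Then $\DPAB{G}$ is decidable if and only if $b_1(G)\leq2$.
\end{theorem}

This covers the group $\langle a,b,t\mid tat^{-1}=b,\ tbt^{-1}=a\rangle$, which is singled out in \cite[Section 7]{CGL}. It also removes the hypothesis on the abelianisation from the decidability statement of \cite[Corollary 1.3]{CGL}, and answers \cite[Question 7.1]{CGL}.

\begin{cor}\label{cor:onerel}
If $G$ is a one-relator group with non-trivial centre, then $\DPAB{G}$ is decidable. In particular, this holds for the even dihedral Artin groups $BS(p,p)=\langle a,t\mid ta^pt^{-1}=a^p\rangle$.
\end{cor}

The positive results of \cite{CG,CGL} rest on the commutator subgroup being a rational subset. For a non-abelian free-by-cyclic group with $b_1(G)=2$ it is not finitely generated, and the solution sets need not be EDT0L in the usual normal form (Proposition~\ref{prop:edt0l}). We therefore describe only the abelianised solutions, and we do so arithmetically.

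\begin{theorem}\label{thm:vf}
Let $V$ be a finitely generated virtually free group with torsion-free commutator subgroup. Let $\beta\colon V\to B$ be a homomorphism to a finitely generated abelian group of torsion-free rank at most one. There is an algorithm which, given a finite system of equations $\mathcal E$ over $V$ in $r$ variables, outputs an existential formula over $(\Z;0,1,+,\mid)$ defining the set
\[
\{(\beta(x_1),\dots,\beta(x_r)) : (x_1,\dots,x_r)\text{ is a solution to }\mathcal E\}.
\]
In particular, it is decidable whether $\mathcal E$ has a solution whose image under $\beta$ satisfies a given system of equations in $B$.
\end{theorem}

Theorem~\ref{thm:vf} also settles the case left open by Ciobanu and Garreta for all torsion-free hyperbolic groups, and for some with torsion.

\begin{theorem}\label{thm:hyp}
Let $G$ be a hyperbolic group with torsion-free commutator subgroup. Then $\DPAB{G}$ is decidable if and only if $b_1(G)\leq1$.
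\end{theorem}

\begin{cor}\label{cor:hyp}
Let $G$ be a hyperbolic group that is free-by-cyclic or one-relator. Then $\DPAB{G}$ is decidable if and only if $b_1(G)\leq1$.
\end{cor}

The main tool is the description of solution sets by Makanin--Razborov diagrams, due to Razborov \cite{Raz}, Kharlampovich and Myasnikov \cite{KM} and Sela \cite{Sela}, and extended to hyperbolic groups with torsion by Reinfeldt and Weidmann \cite{RW}. In such a diagram, solutions are obtained from simpler ones by applying Dehn twists. We add two things. First, twists act on abelianisations by transvections, and in rank one the resulting orbits are determined by greatest common divisors and congruences (Sections~\ref{sec:orbits} and \ref{sec:twists}). Second, we need to compute the diagrams. Algorithms are known over free and torsion-free hyperbolic groups \cite{Raz,KM,KMT}, but we know of none that allows torsion. We run the shortening argument of Rips and Sela \cite{RS94} for trees with non-standard lengths (Section~\ref{sec:short}), and deduce by compactness that each step of a diagram can be certified using linear inequalities (Section~\ref{sec:vf}).

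\subsection*{Connections to computer science}
Theorem~\ref{thm:vf} shows that equations in a free group remain decidable under linear constraints on the exponent sum of one fixed generator. The analogous problem in free monoids is that of word equations with length constraints, which Gambhir \cite{Gam} has recently shown to be undecidable. His proof isolates the iterates of a single cycle of Nielsen transformations. In a group the corresponding transformations are invertible, and the orbits that arise are much larger and simpler. Addition and divisibility were used earlier by Lin and Majumdar \cite{LM} to decide length constraints for a class of quadratic word equations.

\section*{Declaration of AI usage}
This paper, including its proofs, was produced by an AI system.

\section{Preliminaries}

Until Section~\ref{sec:apps} we fix $V$ and $\beta$ as in Theorem~\ref{thm:vf}. We may assume that $B=\Z\oplus A$ with $A$ finite. We may also assume that $V$ is not virtually cyclic: replacing $V$ by $V*F_2$, and $\beta$ by its composite with a retraction onto $V$, does not change the set in Theorem~\ref{thm:vf}.

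Let $m$ be the exponent of the torsion subgroup of $V^{\ab}$. Finite subgroups of $V$ embed in $V^{\ab}$, so $V_0=[V,V]V^m$ is torsion-free of finite index, and hence free. Fix a proper action of $V$, without inversions, on a locally finite tree $T_V$ with base vertex $o$. The subgroup $V_0$ acts freely. We write $\|g\|$ for the translation length of an isometry $g$ of a tree.

\subsection{Solutions and their profiles}
A finite system $\mathcal E\subseteq V*F(\mathbf x)$ determines the finitely presented group $H=(V*F(\mathbf x))/\ncl{\mathcal E}$. A \emph{solution} of $H$, or of a quotient of $H$, is a homomorphism $h$ to $V$ that induces the identity on $V$. Its \emph{profile} is $\beta\circ h$. We write $\Prof(H)\subseteq\Hom(H^{\ab},B)$ for the set of profiles, and $\Rad(H)$ for the set of elements of $H$ killed by every solution.

The existential theory of $V$ is decidable \cite{DG}, and hence so is membership in $\Rad(H)$. Since $V$ is linear, it is equationally Noetherian \cite{BMR}: there is no infinite strictly descending chain of solution sets in a fixed finite set of variables.

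\subsection{Addition and divisibility}
We code elements of $B$ by tuples of integers, and homomorphisms to $B$ by their values on generators. A set is \emph{definable} if it is defined by an existential formula over $(\Z;0,1,+,\mid)$, where $0\mid x$ means $x=0$. Definable sets are effectively closed under finite unions, finite intersections and projections. By the theorem of Bel'tyukov \cite{Bel} and Lipshitz \cite{Lip}, it is decidable whether such a formula is satisfiable.

\begin{lem}\label{lem:def}
The relation $w'\in\langle w\rangle$ on $B$, and the relation $u_1\Z+\dots+u_k\Z=d\Z$ on $\Z$, are definable.
\end{lem}

\begin{proof}
Write $w=(w_0,w_1)$ and $w'=(w'_0,w'_1)$ in $\Z\oplus A$, and let $q$ be the exponent of $A$. Then $w'\in\langle w\rangle$ if and only if $w_1'=jw_1$ and $qw_0\mid w_0'-jw_0$ for some $0\leq j<q$. The second relation says that $d\mid u_i$ for all $i$, and that $d=y_1+\dots+y_k$ for some $y_i$ with $u_i\mid y_i$.
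\end{proof}

\subsection{Limit groups}
A quotient $L$ of some $H$ as above is a \emph{$V$-limit group} if, for every finite subset of $L\setminus\{1\}$, there is a solution killing none of its elements. We always write $K=[L,L]L^m$. Recall that ordinary limit groups, that is, finitely generated fully residually free groups, are finitely presented, and that their abelian subgroups are finitely generated \cite{KM,Sela}. Any two of their elements either commute or generate a free group of rank two.

\begin{lem}\label{lem:limit}
Let $L$ be a $V$-limit group.
\begin{enumerate}
\item $K$ is an ordinary limit group of finite index in $L$. So $L$ is finitely presented, and its finite subgroups have bounded order.
\item Every finitely generated subgroup of $L$ is hyperbolic relative to a finite family of virtually abelian subgroups.
\item Every finite subgroup of $L$ is centralised by its normaliser.
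\item Let $M\leq L$ be infinite and virtually abelian. Then the centraliser $M^+$ of $M\cap K$ in $M$ is abelian of index at most two. Every $\rho\in M\setminus M^+$ inverts $M\cap K$, and $\rho^2$ has finite order.
\end{enumerate}
\end{lem}

\begin{proof}
Every solution maps $K$ into the free group $V_0$, which gives (1). Limit groups are hyperbolic relative to abelian subgroups \cite{Dah}. By \cite[Theorem 1.2]{Dru}, a finite extension is hyperbolic relative to subgroups that embed quasi-isometrically in these. Such subgroups contain no $F_2$, so they meet $K$ in abelian groups. This gives (2). For (3), if $g$ normalises a finite group $C$, then $[g,C]\subseteq C\cap K=1$.

For (4), the group $M\cap K$ is abelian, so its image under any solution $h$ is cyclic. Thus for $x\in M$, the element $h(x)$ either centralises or inverts $h(M\cap K)$. If $x$ neither centralised nor inverted $M\cap K$, a solution preserving two inequations witnessing this would give a contradiction. So $M^+$ has index at most two. Its centre has finite index, so its commutator subgroup is finite by Schur's theorem. This subgroup lies in $K$, so it is trivial. Finally, $\rho$ both fixes and inverts $\rho^{2m}\in M\cap K$, so $\rho^{2m}=1$.
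\end{proof}

By accessibility \cite{Lin}, a $V$-limit group $L$ is the fundamental group of a finite graph of groups with finite edge groups, with the following properties. One vertex group contains $V$, and does not split over a finite subgroup relative to $V$. The other vertex groups do not split over finite subgroups at all. We fix such a splitting, and call a vertex group $L_0$ \emph{active} if it is infinite and different from $V$. If $V\leq L_0$, we write $\Out^*(L_0)$ for the group of outer automorphisms having a representative that is the identity on $V$. Otherwise we put $\Out^*(L_0)=\Out(L_0)$.

\subsection{Orbifold subgroups}\label{sec:orb}
Suppose that $Q\leq L$ has a finite normal subgroup $C$ such that $Q/C$ is the fundamental group of a compact hyperbolic $2$-orbifold $O$. Remove from $O$ small open neighbourhoods of the cone points, of one regular point, and of the boundary of the underlying surface (which includes any mirrors). This leaves a compact surface $\Sigma$ with free fundamental group.

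By Lemma~\ref{lem:limit}(3), $C$ is central in $Q$, so the extension pulls back to $\pi_1\Sigma\times C$. By van Kampen's theorem, $Q$ is therefore the fundamental group of a space containing $\Sigma\times BC$, attached to the rest of the space along $\partial\Sigma\times BC$. Here $BC$ is a classifying space for $C$. The preimages of the finite subgroups and boundary subgroups of $\pi_1O$ are carried by the rest of the space. Hence every homeomorphism of $\Sigma$ fixing $\partial\Sigma$ induces an automorphism of $Q$ that is a conjugation on each of these preimages.

The classes of such homeomorphisms have finite index in the mapping class group of $O$. Moreover, the Dehn twists about two-sided simple closed curves generate a finite index subgroup of the mapping class group of $\Sigma$. This is classical for orientable surfaces. For non-orientable ones see \cite{Lic,Stu}; the case of genus one follows by induction from the Birman exact sequence.

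\section{Orbits of groups generated by transvections}\label{sec:orbits}

In this section we exhibit groups of transvections whose orbits are definable. Let $\Lambda$ be a finitely generated abelian group, and let $\Lambda^*=\Hom(\Lambda,\Z)$. A \emph{pair} is an element $(z,\theta)\in\Lambda\times\Lambda^*$ with $\theta(z)=0$. Its \emph{transvection} is the automorphism $\tau(z,\theta)\colon x\mapsto x+\theta(x)z$. Automorphisms act on the right of $\Hom(\Lambda,B)$ by precomposition, so that
\[
\varphi\,\tau(z,\theta)=\varphi+\varphi(z)\theta .
\]

\begin{dfn}\label{dfn:tame}
A finite set $\mathcal S$ of pairs is a \emph{nilpotent block} if its transvections generate a nilpotent group of class at most two. It is a \emph{handle block} if it contains pairs $(a,\theta_a)$, $(b,\theta_b)$ and $(z_i,\theta_i)$, for $1\leq i\leq k$, such that:
\begin{enumerate}
\item $\theta_a(b)=1$ and $\theta_b(a)=-1$;
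\item $\theta_i(a)=\theta_i(b)=\theta_a(z_i)=\theta_b(z_i)=0$ and $(b+z_i,\theta_b+\theta_i)\in\mathcal S$, for all $i$;
\item $\mathcal S\subseteq N\times\Theta$, where $N=\langle a,b,z_1,\dots,z_k\rangle$ and $\Theta=\langle\theta_a,\theta_b,\theta_1,\dots,\theta_k\rangle$.
\end{enumerate}
A set of automorphisms of $\Lambda$ is \emph{tame} if it consists of the transvections of finitely many blocks, and transvections from different blocks commute.
\end{dfn}

Given the blocks, all these conditions can be checked by an algorithm. Our nilpotent blocks will come from the following observation.

\begin{lem}\label{lem:rankone}
Let $N\leq\Lambda$ and $\Theta\leq\Lambda^*$. If the pairing $\Theta\times N\to\Z$ has rank at most one, then every finite set of pairs in $N\times\Theta$ is a nilpotent block.
\end{lem}

\begin{proof}
Let $R\leq N$ be the annihilator of $\Theta$, so $N/R$ is trivial or infinite cyclic. For a pair $(z,\theta)\in N\times\Theta$, either $\theta$ vanishes on $N$ or $z\in R$. So its transvection acts trivially on $R$, on $N/R$ and on $\Lambda/N$. The group of all automorphisms with this property has class at most two.
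\end{proof}

The next proof uses two classical devices, Eichler transformations and the stable range property of $\Z$.

\begin{proposition}\label{prop:orbits}
Let $\Gamma\leq\Aut(\Lambda)$ be generated by a tame set. Then the relation $\varphi'\in\varphi\Gamma$ on $\Hom(\Lambda,B)$ is definable, by a formula computable from the blocks.
\end{proposition}

\begin{proof}
The groups generated by different blocks commute, and a composite of definable relations is definable. So we may assume that there is one block.

Suppose it is nilpotent, with transvections $\tau_1,\dots,\tau_k$. Every element of $\Gamma$ has the form
\[
\tau_1^{n_1}\cdots\tau_k^{n_k}\prod_{i<j}[\tau_i^{n_{ij}},\tau_j].
\]
Thus $\Gamma$ is an explicit finite product of the cyclic subgroups $\langle\tau_i\rangle$, with repetitions. The relation $\varphi'\in\varphi\langle\tau(z,\theta)\rangle$ says that $\varphi'=\varphi+w\theta$ for some $w\in\langle\varphi(z)\rangle$. This is definable by Lemma~\ref{lem:def}.

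Now suppose it is a handle block. Let $I$ be the additive span of the endomorphisms $x\mapsto\theta(x)z$ with $z\in N$ and $\theta\in\Theta$. It is closed under composition, and $\Gamma\subseteq1+I$. For $n\geq1$ the set $\Gamma_n=\Gamma\cap(1+nI)$ is a normal subgroup, whose cosets are distinguished by their classes modulo $nI$. So it has finite index, and we can compute a transversal.

Let $q$ be the exponent of $A$, and write $\varphi=(\varphi_0,\varphi_1)$ according to $B=\Z\oplus A$. The subgroup $\varphi_0(N)=d\Z$ is constant on $\Gamma$-orbits. We claim that $\varphi'\in\varphi\Gamma_q$ if and only if
\begin{equation}\label{eq:orbit}
\varphi_0'(N)=d\Z,\qquad \varphi_0'-\varphi_0\in qd\,\Theta,\qquad\varphi_1'=\varphi_1 .
\end{equation}
Condition \eqref{eq:orbit} is definable by Lemma~\ref{lem:def}. Taking a disjunction over a transversal of $\Gamma_q$ will therefore finish the proof.

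Necessity is clear, and so is sufficiency when $d=0$. Assume $d>0$. As $\Gamma_q$ fixes $\varphi_1$, we only need to move $\varphi'_0$ to $\varphi_0$ by an element of $\Gamma_q$.

Put $\tau_a=\tau(a,\theta_a)$ and $\tau_b=\tau(b,\theta_b)$. We have $\Lambda=\Z a\oplus\Z b\oplus(\ker\theta_a\cap\ker\theta_b)$. The maps $\tau_a$ and $\tau_b$ fix the last summand and generate $\SL_2(\Z)$ on the first two. The principal congruence subgroup of level $n$ lies in $\Gamma_n$. Next put
\[
E_i=\tau(b+z_i,\theta_b+\theta_i)\,\tau(z_i,\theta_i)^{-1}\tau_b^{-1}\in\Gamma .
\]
By Definition~\ref{dfn:tame}(2), $E_i^n\in\Gamma_n$, and for all $\psi\in\Lambda^*$ and $j\in\Z$ we have
\begin{equation}\label{eq:eichler}
\psi E_i^j=\psi+j\psi(z_i)\theta_b+j\psi(b)\theta_i .
\end{equation}

We first prove the following statement.
\begin{itemize}
\item[$(*)$] If $\psi(N)=d\Z$ and $\gcd(\psi(a),\psi(b),nd)=d$, then some $\psi'\in\psi\Gamma_n$ has $\gcd(\psi'(a),\psi'(b))=d$.
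\end{itemize}
Write $u,v,w_i$ for the values of $\psi/d$ on $a,b,z_i$. If $u=v=0$ then $n=1$, and applying a suitable $E_i$ makes $u\neq0$. If $v=0$, applying $\tau_a^n$ makes $v\neq0$. Now $\gcd(u,v,nw_1,\dots,nw_k)=1$ and $v\neq0$. By the Chinese remainder theorem there are integers $j_i$ such that $u-n\sum j_iw_i$ is coprime to $v$. By \eqref{eq:eichler}, $E_i^j$ fixes $v$, replaces $u$ by $u-jw_i$, and changes each $w_l$ by a multiple of $v$. So $\psi E_1^{nj_1}\cdots E_k^{nj_k}$ is as required.

Applying one element of $\Gamma$ to both $\varphi$ and $\varphi'$ affects neither \eqref{eq:orbit} nor our goal. By $(*)$ with $n=1$, followed by an element of $\SL_2(\Z)$, we may therefore assume that $(\varphi_0(a),\varphi_0(b))=(0,d)$. From now on we apply elements of $\Gamma_q$ to $\varphi'$ alone, which preserves \eqref{eq:orbit}.

The vector $(\varphi_0'(a),\varphi_0'(b))/d$ is congruent to $(0,1)$ modulo $q$. By $(*)$ with $n=q$ we can make it primitive. The congruence subgroup of level $q$ then takes it to $(0,1)$. Now $\varphi'_0-\varphi_0$ vanishes on $a$ and $b$, so it equals $qd\sum j_i\theta_i$ for some integers $j_i$. By \eqref{eq:eichler}, after applying $E_1^{-qj_1}\cdots E_k^{-qj_k}$ the difference is a multiple of $qd\,\theta_b$. A power of $\tau_b^q$ removes it.
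\end{proof}

\section{Dehn twists of limit groups}\label{sec:twists}

In this section $L$ is a $V$-limit group and $L_0$ is an active vertex group. We show that tame sets account for almost all of $\Out^*(L_0)$. Lemma~\ref{lem:limit}(2) allows us to apply the description of automorphisms of relatively hyperbolic groups by Guirardel and Levitt, which we state in the case we need.

\begin{theorem}[{\cite[Section 3 and Theorem 4.6]{GL}}]\label{thm:GL}
Suppose that $L_0$ is not virtually abelian. Then $L_0$ has a splitting $\Delta_0$, its canonical JSJ decomposition, with the following properties.
\begin{enumerate}
\item Each vertex is elementary, quadratically hanging (QH) or rigid. Elementary vertex groups are maximal virtually abelian subgroups. Each edge joins an elementary vertex to a non-elementary one, and its group is infinite and is the intersection of the two vertex groups. If $V\leq L_0$, then $V$ lies in a rigid vertex group.
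\item Each QH vertex group is as in Section~\ref{sec:orb}, and its incident edge groups map into boundary subgroups.
\item A finite index subgroup of $\Out^*(L_0)$ preserves $\Delta_0$ and maps by restriction to a product $\prod_v\mathcal O_v$, taken over the elementary and QH vertices. The kernel is the group of twists about the edges of $\Delta_0$. For $v$ elementary, $\mathcal O_v$ consists of the outer automorphisms of the vertex group that are conjugations on each incident edge group. For $v$ QH, $\mathcal O_v$ maps with finite kernel to the mapping class group of the orbifold.
\end{enumerate}
\end{theorem}

A twist about an edge is given by an element of one of its endpoint groups that centralises the edge group. The group of twists is a quotient of the direct product of these centralisers. If $L_0$ is virtually abelian, we let $\Delta_0$ be a single elementary vertex, and (3) holds trivially.

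\begin{proposition}\label{prop:mod}
There is a group $\Mod\leq\Aut(L)$, fixing $V$ pointwise and preserving the conjugacy class of $L_0$, such that:
\begin{enumerate}
\item[(a)] $\Mod$ induces a finite index subgroup of $\Out^*(L_0)$;
\item[(b)] every finite subset of $\Mod$ lies in the subgroup generated by a finite subset of $\Mod$ whose image in $\Aut(L^{\ab})$ is tame.
\end{enumerate}
\end{proposition}

\begin{proof}
Finite groups are elliptic in $\Delta_0$, so we can refine the splitting of $L$ at $L_0$ using $\Delta_0$. Subdivide any loops, and call the result $\Delta$. Put $\Lambda=L^{\ab}$.

For each non-rigid vertex $v$ of $\Delta_0$ we define some automorphisms of $L$, which are conjugations on all the other vertex groups of $\Delta$. After composing with inner automorphisms they fix $V$, and we let $\Mod$ be the group they generate. We will check three things at each $v$:
\begin{itemize}
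\item[(i)] they induce a group containing a finite index subgroup of $\mathcal O_v$;
\item[(ii)] they act on $\Lambda$ by transvections of pairs in $N_v\times\Theta_v$, where $N_v$ lies in the image of the vertex group at $v$, and $\Theta_v$ vanishes on all the other vertex groups;
\item[(iii)] any finitely many of these pairs lie in a block consisting of such pairs.
\end{itemize}

Case 1: $v$ is elementary, with abelian group $M$. Choose a homomorphism $\lambda\colon M\to\Z$ killing the incident edge groups, and an integer $n_e$ for each edge $e$ of $\Delta$ leaving $v$. These data define a homomorphism $\theta\colon L\to\Z$ that extends $\lambda$, vanishes on the other vertex groups, and gives the edge $e$ weight $n_e$. Let $\Theta_v$ be the group of all such $\theta$, and let $N_v$ be the image of $M$. For $z\in\ker\lambda$, the assignments
\[
g\mapsto gz^{\lambda(g)}\quad(g\in M),\qquad e\mapsto z^{n_e}e
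\]
define an automorphism of $L$, which acts on $\Lambda$ as $\tau(z,\theta)$. We take all of these. They include the twists by elements of $M$ about the edges at $v$.

Let $P\leq M$ consist of the elements with a power in the subgroup generated by the incident edge groups, so that $M\cong P\times\Z^r$. Then $\Hom(\Z^r,P)\rtimes\SL_r(\Z)$ has finite index in $\mathcal O_v$, and it is generated by the maps above. This gives (i), and (ii) is clear.

The pairing $\Theta_v\times N_v\to\Z$ has rank $r$. If $r\leq1$, then (iii) follows from Lemma~\ref{lem:rankone}. If $r\geq2$, choose $a,b,\theta_a,\theta_b$ as in Definition~\ref{dfn:tame}(1), using two coordinates of $\Z^r$. Extend them to generating sets of $N_v$ and $\Theta_v$ by elements $z$ killed by $\theta_a,\theta_b$, and by elements $\theta$ killing $a,b$. We use the pairs $(z,0)$ and $(0,\theta)$ as the $(z_i,\theta_i)$. Every pair in $N_v\times\Theta_v$ is realised by one of our automorphisms, so we obtain the required handle blocks.

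Case 2: $v$ is elementary, with non-abelian group $M$. By Lemma~\ref{lem:limit}(4), the image of $M$ in $\Lambda$ is finite. Consider the automorphisms of $L$ given by an automorphism of $M$ that is conjugation by some $g_e\in M$ on each incident edge group of $\Delta$, together with $e\mapsto g_ee$. They change each element of $\Lambda$ by an element of the image of $M$, so they act on $\Lambda$ through a finite group. We take those that act trivially, and put $N_v=0$ and $\Theta_v=0$. They include a positive power of each twist by an element of $M$. Since $M$ has finitely many conjugacy classes of finite subgroups, (i) holds, and (ii) and (iii) are trivial.

Case 3: $v$ is QH. By Section~\ref{sec:orb}, $L$ is the fundamental group of a space containing $\Sigma\times BC$, with all the other vertex groups carried by the complement. We take the automorphisms induced by Dehn twists about two-sided simple closed curves $\gamma\subset\Sigma$, and their inverses. Then (i) holds by Section~\ref{sec:orb}.

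Let $N_v$ be generated by the classes of orientation-preserving loops in $\Sigma$. Let $\Theta_v$ be the image of $H^1(\Sigma,\partial\Sigma;\Z)$ under the map that collapses $BC$ and the complement. The twist about $\gamma$ and its inverse act on $\Lambda$ as $\tau(\pm[\gamma],\pm\theta_\gamma)$, where $\theta_\gamma$ is dual to $\gamma$, and all choices of signs occur. This gives (ii).

If $\Sigma$ is a sphere, projective plane or Klein bottle with holes, then the pairing has rank at most one and Lemma~\ref{lem:rankone} gives (iii). Otherwise $\Sigma$ contains a one-holed torus. Let $\Sigma'$ be its complement, and let $a,b$ be curves in the torus meeting once. We claim that finitely many two-sided simple closed curves $\gamma_i\subset\Sigma'$, together with $a$ and $b$, generate $N_v$, and that their duals generate $\Theta_v$.

Indeed, if $\Sigma'$ is orientable then its homology is generated by simple closed curves. If not, and $x_j$ are the cores of its crosscaps, then the orientation-preserving classes are generated by the boundary curves and the classes $2x_j$ and $x_j+x_l$, all of which are represented by two-sided simple closed curves. A class in $H^1(\Sigma,\partial\Sigma;\Z)$ vanishing on $a$ and $b$ comes from $H^1(\Sigma',\partial\Sigma';\Z)$. It is therefore dual to a two-sided closed $1$-manifold in $\Sigma'$. This proves the claim.

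A band sum of $b$ with $\gamma_i$ is a two-sided simple closed curve. Its class is $b+z_i$ and its dual is $\theta_b+\theta_i$, where $z_i=\pm[\gamma_i]$ and $\theta_i=\pm\theta_{\gamma_i}$ for suitable signs. So we obtain the required handle blocks.

By (ii), transvections belonging to different vertices commute, and so (iii) gives (b). For (a), an element centralising an edge group of $\Delta_0$ lies in the abelian group $M^+$, where $M$ is the elementary endpoint group. Hence the group of twists is finitely generated abelian, and it is generated by twists by elements of elementary vertex groups. By Cases 1 and 2, the image of $\Mod$ meets it in a finite index subgroup. Now (a) follows from (i) and Theorem~\ref{thm:GL}(3).
\end{proof}

\section{Shortening actions on non-standard trees}\label{sec:short}

We keep $L$ and $L_0$ as above. Let $\sR$ be a non-principal ultrapower of $\R$. We refer to \cite{Chi} for trees with distances in an ordered abelian group. Fix a finite set $W\subseteq L_0$ containing a generating set and the product of any two of these generators.

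The following is a version of the shortening argument of \cite{RS94,Sela,RW}. We include a proof, because our actions need not come from homomorphisms to $V$.

\begin{proposition}\label{prop:short}
Let $L$ act on an $\sR$-tree $X$ with $K$ acting freely, and put $\Phi=\sum_{w\in W}\|w\|$. If $V\leq L_0$, assume that $\|g\|/\Phi$ is infinitesimal for all $g\in V$. Then every finite index subgroup of $\Out^*(L_0)$ contains the class of an automorphism $\alpha$ with $\sum_{w\in W}\|\alpha(w)\|<\Phi$.
\end{proposition}

We begin by passing to an $\R$-tree. Write $A_g$ for the axis or fixed set of $g$ in $X$. Recall that $d(x,gx)=\|g\|+2d(x,A_g)$ and $d(A_g,A_{g'})\leq\|gg'\|/2$. By Helly's property there is a point $x_0$ that each generator of $L_0$ moves by at most $2\Phi$. As $K\cap L_0$ is non-trivial and acts freely, $\Phi>0$, and we rescale so that $\Phi=1$.

Take the points at finite distance from $x_0$, and identify those at infinitesimal distance from each other. This gives an $\R$-tree on which $L_0$ acts non-trivially. Let $T$ be its minimal invariant subtree. The translation length $\|g\|_T$ is the standard part of $\|g\|$. If $V\leq L_0$, then $V$ fixes a point of $T$, by Serre's lemma. An arc is \emph{unstable} if some subarc has a larger pointwise stabiliser.

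\begin{lem}\label{lem:stab}
Stabilisers of tripods and of unstable arcs in $T$ are finite. If $z\in K\cap L_0$ is non-trivial and fixes an arc, then it commutes with the stabiliser of that arc.
\end{lem}

\begin{proof}
A non-trivial $z\in K\cap L_0$ is hyperbolic in $X$. If it fixes a point of $T$, then $\|z\|$ is infinitesimal and its fixed set is the part of $T$ covered by $A_z$. So it fixes no tripod.

Suppose that $z$ fixes an arc $J$, and that $g$ fixes a subarc. The axes of $z$ and $gzg^{-1}$ overlap in a segment of non-infinitesimal length. So their commutator fixes a point of $X$, and is trivial. Hence they have the same axis, and $g$ preserves $A_z$. Since $g$ fixes an arc in the image of $A_z$, it acts on $A_z$ as a translation by an infinitesimal amount, possibly zero. Thus $g$ fixes $J$. Moreover $[g,z]\in K$ fixes $A_z$, so it is trivial. The lemma follows, because every infinite subgroup meets $K$ non-trivially.
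\end{proof}

We use the following case of Guirardel's structure theorem. A \emph{graph of actions} is obtained by gluing $\R$-trees $Y_v$ along points, following a simplicial tree called the \emph{skeleton}.

\begin{theorem}[{\cite[Theorem 5.1]{Gui}}]\label{thm:rips}
Let a finitely generated group act minimally and non-trivially on an $\R$-tree, with stabilisers of tripods and of unstable arcs finite of bounded order. Suppose it does not split over a finite subgroup relative to a given finite family of subgroups that fix points. Then the tree is a graph of actions in which every vertex action is one of the following:
\begin{enumerate}
\item simplicial;
\item axial, that is, an action on a line with dense orbits;
\item of Seifert type, that is, dual (modulo its kernel) to an arational measured foliation on a compact $2$-orbifold whose singular points are cone points.
\end{enumerate}
\end{theorem}

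This applies to $T$. We use the bipartite skeleton of the associated transverse covering \cite[Section 1]{Gui}. It is minimal, and $V$ is elliptic in it if $V\leq L_0$. So its edge stabilisers are infinite.

The next lemma shrinks a non-simplicial vertex action. Let $v$ be such a vertex, with stabiliser $L_v$. Let $e_1,\dots,e_k$ represent the $L_v$-orbits of edges at $v$, with stabilisers $D_i$ and attaching points $p_i\in Y_v$.

\begin{lem}\label{lem:shrink}
There is a finite generating set $S_v$ of $L_v$ with the following property. For every $\varepsilon>0$ there are $\alpha\in\Aut(L_v)$, elements $g_i\in L_v$ and a point $y\in Y_v$ such that $\alpha$ is conjugation by $g_i$ on $D_i$, and
\[
d(y,\alpha(s)y)<\varepsilon\quad(s\in S_v),\qquad d(y,g_ip_i)<\varepsilon\quad(1\leq i\leq k).
\]
Moreover, the stabiliser in $L_v$ of any point of $Y_v$ is virtually abelian.
\end{lem}

\begin{proof}
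Let $N$ be the kernel of the action on $Y_v$.

Suppose first that $Y_v$ is a line. By Lemma~\ref{lem:stab}, $N\cap K$ is abelian. So $L_v\cap K$ contains no $F_2$, and $M=L_v$ is virtually abelian. By Lemma~\ref{lem:limit}(4), $M^+$ is the subgroup acting by translations. Write $M^+=N\times\Z^r$, and let $\sigma\colon M^+\to\R$ record the translation. It is injective on $\Z^r$, and $r\geq2$.

The Euclidean algorithm gives matrices $U_n\in\SL_r(\Z)$ with $\sigma\circ U_n\to0$ on $\Z^r$. Passing to a subsequence that is constant modulo $2m$, and replacing $U_n$ by $U_nU_1^{-1}$, we may assume that $U_n\equiv1\pmod{2m}$. Let $\alpha$ be the identity on $N$ and $U_n$ on $\Z^r$. Then $\alpha(x)=xf(x)^2$, where $f\colon M^+\to M\cap K$ is a homomorphism killing $N$.

If $M\neq M^+$, fix $\rho\in M\setminus M^+$ and put $\alpha(\rho)=\rho$. The elements $\rho^2$ and $\rho x\rho^{-1}x$, for $x\in M^+$, have finite order and so lie in $N$. Also $\rho$ inverts the image of $f$. It follows that $\alpha$ is an automorphism of $M$.

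Let $y$ be the fixed point of $\rho$, or any point if $M=M^+$. Let $S_v$ consist of generators of $N$, a basis of $\Z^r$, and $\rho$ if it exists. If $D_i\leq N$, use density to choose $g_i\in M^+$ with $g_ip_i$ close to $y$. Otherwise $D_i\leq\langle N,x\rho\rangle$, where $x\in M^+$ and $x\rho$ fixes $p_i$. On this group $\alpha$ is conjugation by $g_i=f(x)$. The point $g_ip_i$ is fixed by $\alpha(x)\rho$, so it lies at distance $|\sigma(\alpha(x))|/2$ from $y$. For large $n$ all the inequalities hold.

Now suppose that $Y_v$ is not a line, so it is of Seifert type with orbifold $O$. Then $N$ fixes a tripod, so it is finite and Section~\ref{sec:orb} applies. Point stabilisers are finite or are preimages of boundary subgroups. As $D_i$ is infinite, $p_i$ corresponds to a boundary line of the universal cover of $O$.

Choose transverse arcs $J_n$ with measure $\mu(J_n)\to0$. Let $\mathcal G_n$ be the union of $J_n$, of $\partial O$, and of the leaf segments that start at a singular point, a cone point or an endpoint of $J_n$ and continue until they first meet $J_n$ or a singular point. As the foliation is arational, $\mathcal G_n$ cuts $O$ into rectangles. It has a bounded number of edges, and its total transverse measure is $\mu(J_n)$.

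Up to homeomorphisms of $O$ there are only finitely many such cell decompositions. After passing to a subsequence, there are therefore homeomorphisms $f_n$ taking $\mathcal G_1$ cellularly to $\mathcal G_n$. After passing to a further subsequence, we may assume that their classes lie in any prescribed finite index subgroup of the mapping class group. So by Section~\ref{sec:orb} they induce automorphisms $\alpha_n$ of $L_v$, with $\alpha_n$ equal to conjugation by some $g_{i,n}$ on the stabiliser of $p_i$.

Let $S_v$ be any finite generating set. In the lift of $\mathcal G_1$ to the universal cover, fix a vertex $\tilde y$. Join it by edge paths to $s\tilde y$, for each $s\in S_v$, and to the boundary line of each $p_i$. Suppose these paths have at most $c$ edges. The $\alpha_n$-equivariant lift $\tilde f_n$ sends them to paths of measure at most $c\mu(J_n)$. These join $\tilde f_n(\tilde y)$ to $\alpha_n(s)\tilde f_n(\tilde y)$, and to the boundary line of $g_{i,n}p_i$. For large $n$ we take $y$ to be the image of $\tilde f_n(\tilde y)$ in $Y_v$.
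\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:short}]
We may assume that the given finite index subgroup is normal.

Case 1: some vertex $v$ is not simplicial. Let $\|\cdot\|'$ be the translation length function of the tree obtained from $T$ by collapsing every translate of $Y_v$. Let $\|\cdot\|''$ be that of the tree obtained by collapsing all the other vertex trees. Then $\|g\|_T=\|g\|'+\|g\|''$. The second action is non-trivial, so by Serre's lemma $\|w\|''>0$ for some $w\in W$. Hence $\sum_{w\in W}\|w\|'<1$.

Apply Lemma~\ref{lem:shrink} with $\varepsilon=1/n$, and extend the automorphism of $L_v$ to an automorphism $\alpha_n$ of $L_0$ in the standard way. There is then an $\alpha_n$-equivariant automorphism of the skeleton that fixes $v$, sends $e_i$ to $g_ie_i$, and agrees with an element of $L_0$ on the star of each vertex outside the orbit of $v$. In particular, $\|\alpha_n(g)\|'=\|g\|'$ for all $g$. If $V\leq L_0$, then the last assertion of Lemma~\ref{lem:shrink} shows that $V$ fixes a vertex outside the orbit of $v$. So $\alpha_n$ represents an element of $\Out^*(L_0)$.

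We claim that
\begin{equation}\label{eq:shrink}
\|\alpha_n(g)\|_T\leq\|g\|'+c_g/n
\end{equation}
for a constant $c_g$ depending only on $g$. This is immediate if $g$ is elliptic in the skeleton. Otherwise, $\|g\|_T$ is a sum over the vertices in one period of the axis of $g$ in the skeleton. Each vertex contributes the distance between the attaching points of the two adjacent edges of the axis. Applying $\alpha_n$ does not change the contributions of vertices outside the orbit of $v$, and these add up to $\|g\|'$. A vertex in the orbit of $v$ contributes $d(p_i,xp_j)$ for some $x\in L_v$. After applying $\alpha_n$ this becomes $d(g_ip_i,\alpha_n(x)g_jp_j)$, which is at most $(|x|_{S_v}+2)/n$. This proves \eqref{eq:shrink}.

Infinitely many $\alpha_n$ lie in one coset of the given subgroup. Fix one of them, $\alpha_{n_0}$. By \eqref{eq:shrink}, for each $w\in W$ we have
\[
\limsup_n\|\alpha_n\alpha_{n_0}^{-1}(w)\|_T\leq\|\alpha_{n_0}^{-1}(w)\|'=\|w\|' .
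\]
So $\alpha=\alpha_n\alpha_{n_0}^{-1}$ is as required for a suitable large $n$. Here we use that a strict inequality between standard parts also holds in $\sR$.

Case 2: $T$ is simplicial. Subdivide to remove inversions, and choose an oriented edge $e$. Its stabiliser is infinite, so it contains a non-trivial $z\in K$, which is central in the stabiliser by Lemma~\ref{lem:stab}. The element $z$ translates along its axis in $X$ by an infinitesimal amount $\delta>0$, and this axis covers $e$. Replacing $z$ by its inverse if necessary, we assume that it translates towards the origin of $e$.

Put $z_{ge}=gzg^{-1}$ and $z_{g\bar e}=gz^{-1}g^{-1}$. Given a base vertex $p$, the Dehn twist by $z$ is the automorphism
\[
\alpha(g)=z_{f_1}\cdots z_{f_k}\,g ,
\]
where $f_1,\dots,f_k$ are the translates of $e$ and $\bar e$ crossed by $[p,gp]$, in order. Its outer class does not depend on $p$, and it lies in $\Out^*(L_0)$ because $V$ is elliptic whenever $V\leq L_0$. Replacing $z$ by a positive power, we may assume that this class lies in the given subgroup.

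If $g$ is elliptic in $T$, then $\alpha(g)$ is conjugate to $g$. If $g$ is hyperbolic, take $p$ on its axis, and choose $x\in A_g$ above $p$. Choose points $x_1,\dots,x_k\in[x,gx]$ above the midpoints of $f_1,\dots,f_k$. The point $z_{f_i}x_i$ lies on $[x,gx]$, at distance $\delta$ before $x_i$. Translates of the segments
\[
[x,z_{f_1}x_1],\quad[x_1,z_{f_2}x_2],\quad\dots,\quad[x_{k-1},z_{f_k}x_k],\quad[x_k,gx]
\]
concatenate to a path from $x$ to $\alpha(g)x$. Hence $\|\alpha(g)\|\leq\|g\|-k\delta$. Finally, apply Serre's lemma to the tree obtained by collapsing the edges outside the orbit of $e$. It shows that $k>0$ for some $g\in W$, and the result follows.
\end{proof}

\section{Decidability for virtually free groups}\label{sec:vf}

We now compute $\Prof(H)$ by a recursive search for certificates. We first treat the groups at which the recursion stops.

\begin{lem}\label{lem:leaf}
Suppose that $H$ is given as the fundamental group of a finite graph of groups, in which the base vertex group is $V$ and all other vertex and edge groups are finite. Then we can compute a formula defining $\Prof(H)$.
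\end{lem}

\begin{proof}
A solution is given by a homomorphism to $V$ from each vertex group, equal to the identity at the base vertex, together with an element $t_e\in V$ for each edge $e$. The element $t_e$ must conjugate one of the two induced maps on the edge group to the other. We may conjugate the map at any other vertex, adjusting the $t_e$, without changing the solution. Since $V$ has finitely many conjugacy classes of finite subgroups, we only need to consider finitely many choices of the vertex maps.

For each choice, the $t_e$ range independently over sets which are either empty or cosets of centralisers $C_V(D)$ of finite subgroups $D$. Using the existential theory, we can decide which, and find a coset representative. The subgroup $\beta(C_V(D))$ depends only on the conjugacy class of $D$. So generators for all these subgroups form a finite list depending only on $V$ and $\beta$, which we build into the algorithm. The profile is an affine function of the elements $\beta(t_e)$. Hence $\Prof(H)$ is an explicit finite union of cosets.
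\end{proof}

To certify shortening, introduce a real unknown $\ell_g$ for each word $g$ in the generators of $H$. Put
\[
\|g\|_\ell=\max(0,\ell_{g^2}-\ell_g),\qquad c(g,g')=\tfrac12(\ell_g+\ell_{g'}-\ell_{g^{-1}g'}).
\]
An \emph{axiom} is one of the following statements. Axioms of the last two kinds have finitely many \emph{exceptions}, which are elements of $H\setminus\Rad(H)$.
\begin{enumerate}
\item[(A1)] $\ell_1=0$; $\ell_g=\ell_{g^{-1}}\geq0$; $c(g,g')\geq\min(c(g,g''),c(g',g''))$; and $\ell_g=\ell_{g'}$ whenever $g^{-1}g'\in\Rad(H)$.
\item[(A2)] $\ell_g=d(o,go)$, where $g$ is a word in the generators of $V$.
\item[(A3)] $\|g\|_\ell>0$, where $g\in[H,H]H^m$ and $g\notin\Rad(H)$. Its exception is $g$.
\item[(A4)] $\ell_g\geq n$, provided that none of the elements $gx^{-1}$, with $x\in V$ and $d(o,xo)<n$, lies in $\Rad(H)$. These elements are its exceptions.
\end{enumerate}
The set of axioms is decidable. If $h$ is a solution and we put $\ell_g=d(o,h(g)o)$, then $\|g\|_\ell=\|h(g)\|$. Moreover, this $\ell$ satisfies every axiom for which $h$ kills no exception. For (A3) this is because $V_0$ acts freely on $T_V$.

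\begin{dfn}\label{dfn:cert}
A \emph{certificate} for $H$ consists of a quotient $H'$ of $H$ by finitely many elements of $\Rad(H)$, together with one of the following.
\begin{enumerate}
\item A finite set $S\subseteq H\setminus\Rad(H)$, possibly empty, such that every solution kills an element of $S$.
\item A splitting of $H'$ as in Lemma~\ref{lem:leaf}.
\item A finite set $\mathcal A$ of automorphisms of $H'$ fixing $V$ pointwise, with blocks showing that its image in $\Aut((H')^{\ab})$ is tame; elements $\alpha_1,\dots,\alpha_j\in\langle\mathcal A\rangle$; a finite set $W$ of words; and a finite set of axioms which implies over $\R$ that
\begin{equation}\label{eq:cert}
\sum_{w\in W}\|\alpha_i(w)\|_\ell<\sum_{w\in W}\|w\|_\ell\quad\text{for some }i .
\end{equation}
In this case we write $S$ for the set of exceptions of these axioms.
\end{enumerate}
\end{dfn}

The certificates for $H$ can be enumerated. In (1) we use the existential theory of $V$. In (2) and (3) we search for the relevant isomorphisms between finitely presented groups. The implication in (3) is a sentence of linear real arithmetic, and so it is decidable.

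\begin{proposition}\label{prop:cert}
Every $H$ has a certificate.
\end{proposition}

\begin{proof}
If there is no certificate of type (1), then $L=H/\Rad(H)$ is a $V$-limit group. It is finitely presented, so we may take $H'=L$. If $L$ has no active vertex group, we have a certificate of type (2). Otherwise let $L_0$ be active. Choose $W$ as in Section~\ref{sec:short} and $\Mod$ as in Proposition~\ref{prop:mod}. By Proposition~\ref{prop:mod}(b), it is enough to find finitely many axioms and finitely many $\alpha_i\in\Mod$ for which \eqref{eq:cert} follows.

Suppose that there are none. Consider the countable family consisting of all the axioms and all the inequalities
\begin{equation}\label{eq:noshort}
\sum_{w\in W}\|\alpha(w)\|_\ell\geq\sum_{w\in W}\|w\|_\ell\qquad(\alpha\in\Mod).
\end{equation}
Every finite subfamily has a real solution, so the whole family has a solution $\ell$ in $\sR$. By (A1), $\ell$ is a Lyndon length function on $L$. By Chiswell's construction \cite[Theorem 2.4.6]{Chi}, $L$ acts on an $\sR$-tree $X$ with a base point $x$ such that $\ell_g=d(x,gx)$. Then $\|g\|=\|g\|_\ell$. By (A3), $K$ acts freely.

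Suppose that $V\leq L_0$. By (A2), the elements of $V$ have finite translation length. We claim that $\Phi=\sum_{w\in W}\|w\|$ is infinite. If not, then as in Section~\ref{sec:short} some point $x_0$ is moved a finite distance by each element of $L_0$. Choose two hyperbolic elements of $V$ with disjoint axes in $T_V$. By (A2) their axes in $X$ are also disjoint. Both $x$ and $x_0$ are at finite distance from both axes, and hence from the bridge between them. So $d(x,x_0)$ is finite, and $\ell_g$ is finite for every $g\in L_0$. But (A4) shows that $\ell_g$ is infinite for $g\in L_0\setminus V$. This proves the claim.

The hypotheses of Proposition~\ref{prop:short} therefore hold, whether or not $V\leq L_0$. Together with Proposition~\ref{prop:mod}(a), it gives an element of $\Mod$ violating \eqref{eq:noshort}. This is a contradiction.
\end{proof}

These results combine to give the algorithm.

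\begin{proof}[Proof of Theorem~\ref{thm:vf}]
It suffices to compute a formula defining $\Prof(H)$. Search for a certificate; one exists by Proposition~\ref{prop:cert}. The groups $H$ and $H'$ have the same solutions. For a certificate of type (2), apply Lemma~\ref{lem:leaf}. For one of type (1), we have $\Prof(H)=\bigcup_{s\in S}\Prof(H'/\ncl s)$.

For a certificate of type (3), let $\Gamma$ be the image of $\langle\mathcal A\rangle$ in $\Aut((H')^{\ab})$. We claim that
\begin{equation}\label{eq:rec}
\Prof(H)=\bigcup_{s\in S}\Prof(H'/\ncl s)\,\Gamma .
\end{equation}
Precomposing a solution with an element of $\langle\mathcal A\rangle$ gives a solution, so the right-hand side is contained in the left. Conversely, suppose that a solution $h$ kills no element of $S$. By \eqref{eq:cert}, replacing $h$ by some $h\circ\alpha_i$ strictly reduces the non-negative integer $\sum_{w\in W}\|h(w)\|$. After finitely many such steps we reach a solution that kills an element of $S$. This proves \eqref{eq:rec}. By Proposition~\ref{prop:orbits}, formulas for the sets $\Prof(H'/\ncl s)$ now yield a formula for $\Prof(H)$.

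We call the algorithm recursively on the groups $H'/\ncl s$. As $s\notin\Rad(H)$, each has a strictly smaller solution set than $H$, in the same variables. Since $V$ is equationally Noetherian, the recursion has no infinite branch. It is finitely branching, so it terminates by K\"onig's lemma. The last assertion of the theorem follows from the Bel'tyukov--Lipshitz theorem.
\end{proof}

\section{Free-by-cyclic groups with centre and hyperbolic groups}\label{sec:apps}

\subsection{Free-by-cyclic groups with centre}
As in \cite{CGL}, we embed the group in the direct product of a virtually free group and $\Z$. The equations in the second factor are linear, so they can be added to the formula given by Theorem~\ref{thm:vf}.

\begin{restated}{Theorem~\ref{thm:main}}
Let $G$ be a free-by-cyclic group with non-trivial centre. Then $\DPAB{G}$ is decidable if and only if $b_1(G)\leq2$.
\end{restated}

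\begin{proof}
Undecidability for $b_1(G)\geq3$ is \cite[Theorem 1.6]{CGL}. Assume that $b_1(G)\leq2$. Write $G=F_n\rtimes\langle t\rangle$, and let $\pi\colon G\to\Z$ be the projection. There is a central element $c$ with $k=\pi(c)>0$. Indeed, if $n\geq2$ then the centre meets $F_n$ trivially, and if $n\leq1$ we can take $c=t^2$.

Let $p\colon G\to V=G/\langle c\rangle$ be the quotient map. Then $\pi$ induces a map $\nu\colon V\to\Z/k\Z$ whose kernel is isomorphic to $F_n$. So $V$ is virtually free, and $[V,V]\leq\ker\nu$ is torsion-free. Also $b_1(V)=b_1(G)-1\leq1$. Thus Theorem~\ref{thm:vf} applies to the abelianisation map $\beta\colon V\to V^{\ab}$.

The map $(p,\pi)$ identifies $G$ with
\[
\{(x,j)\in V\times\Z:\nu(x)\equiv j \pmod k\}.
\]
The induced map $G^{\ab}\to V^{\ab}\times\Z$ is injective, because the kernel of $G^{\ab}\to V^{\ab}$ is generated by the image of $c$, and $\pi(c)\neq0$.

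Write each variable of an instance of $\DPAB{G}$ as $(x_i,j_i)$. The equations become a system over $V$ in the $x_i$, together with linear equations in the $j_i$. The abelianisation constraints become linear equations in the $\beta(x_i)$ and the $j_i$. Since $\nu$ factors through $\beta$, the same is true of the conditions $\nu(x_i)\equiv j_i$. Now replace the system over $V$ by the formula for the $\beta(x_i)$ given by Theorem~\ref{thm:vf}. We obtain an existential sentence over $(\Z;0,1,+,\mid)$ that is true exactly when the instance has a solution, and its truth is decidable.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:onerel}]
The cyclic case is clear. A non-cyclic one-relator group with non-trivial centre has two generators \cite{Mur} and is free-by-cyclic \cite{BT}, so Theorem~\ref{thm:main} applies. In $BS(p,p)$ the element $a^p$ is central.
\end{proof}

The EDT0L conclusion of \cite[Theorem 1.2]{CGL} fails in rank two for the usual normal form. This form consists of the words $wt^j$, with $w$ freely reduced over a basis of $F_n$.

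\begin{proposition}\label{prop:edt0l}
Let $G=F_n\rtimes\langle t\rangle$ with $n\geq2$ and $b_1(G)\geq2$. The normal forms of the solutions to the single constraint $\ab(X)=0$ do not form an EDT0L language.
\end{proposition}

\begin{proof}
Some basis element $x$ of $F_n$ has infinite order in $G^{\ab}$. Let $y$ be another basis element, and put $u=xyx^{-1}y^{-1}x$ and $v=xyx^{-3}y^{-1}x$. Every word in $\{u,v\}^*$ is reduced, and it lies in $[G,G]$ exactly when it uses $u$ and $v$ equally often. Neither of $u$ and $v$ is a prefix of the other. So a deterministic string transducer maps the intersection of our language with $\{u,v\}^*$ onto the word problem of $\Z$. The class of EDT0L languages is closed under intersection with regular languages and under such transducers, but it does not contain the word problem of $\Z$ \cite{BEEGL}.
\end{proof}

\subsection{Hyperbolic groups}
We use the canonical representatives of Rips and Sela \cite{RS95}, in the form given by Dahmani and Guirardel \cite[Lemma 9.9 and Proposition 9.10]{DG}. For a hyperbolic group $G$ they construct a finitely generated virtually free group $V$ and an epimorphism $p\colon V\to G$ with free kernel. From a system over $G$ they compute finitely many systems over $V$, with additional variables, whose solutions project onto exactly the solutions of the original system. (The canonical lifts are uniform quasigeodesics, so each constant has finitely many possible lifts, and we try them all.)

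\begin{restated}{Theorem~\ref{thm:hyp}}
Let $G$ be a hyperbolic group with torsion-free commutator subgroup. Then $\DPAB{G}$ is decidable if and only if $b_1(G)\leq1$.
\end{restated}

\begin{proof}
Undecidability for $b_1(G)\geq2$ is \cite[Theorem B]{CG}. Assume that $b_1(G)\leq1$. A torsion element of $[V,V]$ maps to a torsion element of $[G,G]$. It therefore lies in the free group $\ker p$, and is trivial. So Theorem~\ref{thm:vf} applies to $\beta=\ab\circ p\colon V\to G^{\ab}$. An instance of $\DPAB{G}$ has a solution if and only if one of the lifted systems has a solution whose image under $\beta$ satisfies the constraints. This is decidable.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hyp}]
By \cite[Theorem B]{CG} we may assume that $b_1(G)\leq1$. If $G$ is torsion-free or cyclic, then Theorem~\ref{thm:hyp} applies. Otherwise $G=\langle a,b\mid r^n\rangle$, where $n\geq2$, the word $r$ is not a proper power, and $r$ has non-zero image in $\Z^2$. Then $r$ has order $n$ in $G^{\ab}$. Every torsion element of $G$ is conjugate to a power of $r$ \cite[Theorem IV.5.2]{LS}. So $[G,G]$ is torsion-free, and Theorem~\ref{thm:hyp} applies again.
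\end{proof}

\section{Remarks and open questions}

Theorem~\ref{thm:hyp} does not cover all hyperbolic groups with $b_1(G)=1$. The hypothesis on the commutator subgroup ensures that the finite group $C$ in Section~\ref{sec:orb} is central, so that every Dehn twist of the surface lifts. Without it, a one-holed torus may contribute only a finite index subgroup of $\SL_2(\Z)$. This need not be a congruence subgroup, and then the proof of Proposition~\ref{prop:orbits} does not apply.

\begin{qu}
Is $\DPAB{V}$ decidable for every finitely generated virtually free group $V$ with $b_1(V)=1$?
\end{qu}

Ciobanu, Gray and Levine ask whether some group with virtually cyclic abelianisation has decidable Diophantine Problem but undecidable $\DPAB{G}$ \cite[Question 7.3]{CGL}. By Theorem~\ref{thm:hyp}, no torsion-free hyperbolic group is an example. A negative answer to the question above would provide one.

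The automorphisms we use preserve equations, but they need not preserve inequations.

\begin{qu}
Do Theorems~\ref{thm:main} and \ref{thm:hyp} remain true when inequations are allowed?
\end{qu}

Finally, our algorithm finds its certificates by exhaustive search, and we have no bound on its running time.

\begin{qu}
Is there an elementary upper bound on the complexity of $\DPAB{BS(p,p)}$?
\end{qu}

\end{document}
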